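# Integrable elastic problems in space forms: the complete list

Claude

*Autonomous unpublished manuscript*

### Introduction

This paper determines the integrable cases of the system

$$\frac{dM}{dt}=M\times JM+h\times a,\qquad \frac{dh}{dt}=h\times JM+k\,M\times a, \tag{i}$$

where $J$ is a real symmetric matrix, $a\in\mathbb R^3$ and $k\in\mathbb R$. For $k=0$ these are the equations of the heavy top. For $k=\pm1$ they are the equations of Kirchhoff's elastic rod in the sphere and in hyperbolic space, studied by V. Jurdjevic [5], who writes $\widehat H$ for $M$. In principal axes $J=\mathrm{diag}(J_1,J_2,J_3)$ with $J_j=1/c_j$. We allow the $J_j$ to be any real numbers, so the limiting cases $c_j=\infty$ are included. The system always has the integrals

$$H=\tfrac12M\cdot JM+a\cdot h,\qquad K_2=h\cdot h+k\,M\cdot M,\qquad K_3=h\cdot M .$$

A fourth integral is known in the following cases, each understood up to a rotation of the axes.

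(1) $a=0$ (*Euler*).

(2) $J_1=J_2$ and $a_1=a_2=0$ (*Lagrange*). This includes scalar $J$.

(3) $J_3=2J_1=2J_2$ and $a_3=0$ (*Kowalewski* [9]; for $k\ne0$ see [7], [8], [5]).

(4) $J_1=J_2=0$ and $ka_3=0$ (for $a_3=0$ this is the last example of [5]).

(5) $J_3=4J_1=4J_2$, $a_3=0$ and $k=0$, on the level $K_3=0$ only (*Goryachev–Chaplygin*).

Jurdjevic extended Kowalewski's classification of the cases with meromorphic solutions to $k\neq0$, assuming that $c_1=c_2$ and that the poles have prescribed orders. He returned to the subject on complex Lie algebras in [6]. In [5] he also left open whether Griffiths' functional $\int(\kappa^2+\tau^2)\,dt$, for which $J=\mathrm{diag}(1,0,1)$ and $a=e_1$, has an extra integral.

Much more is known for the heavy top, where $k=0$ and $J>0$. Lyapunov [11] showed that only (1)–(3) have single-valued solutions. Ziglin excluded an additional real-meromorphic integral for the asymmetric top [18]. He also showed that on the level $K_3=0$ the symmetric top is integrable only in the classical cases [19], [20], and Maciejewski and Przybylska [12] gave a second proof. As far as we know, there is no such classification for $k\ne0$, nor for a symmetric top on a single level $K_3\neq0$.

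We shall prove the following.

- On any one complex level of $K_2$ and $K_3$, an additional meromorphic integral exists exactly in cases (1)–(5). There is no hypothesis on $J$, $a$, $k$ or the level (Theorem 1).
- Outside cases (1)–(4) there is no additional real-analytic integral on $\mathbb R^6$, provided that $k=0$ or the middle eigenvalue of $J$ is nonzero (Theorem 2). This covers all finite $c_j$, and it answers the question about Griffiths' functional in the negative.
- In cases (1)–(4) every solution is meromorphic in the whole $t$-plane. In all other cases almost no solution is, on any level (Theorem 3).

The last result removes both assumptions of [5]. It also corrects one of its conclusions: case (4), placed there outside the meromorphic class, has meromorphic solutions in which $M$ has double poles. We do not settle the real-analytic question on a single real level, or for $k\ne0$ when the middle eigenvalue vanishes.

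The method rests on a scaling that makes every level, for every $k$, a small perturbation of the level $k=K_2=K_3=0$. There we find an obstruction that survives perturbation. It is a stable form of Ziglin's monodromy criterion, obtained from the classical argument on transversal separatrices. The use of residues along perturbed solutions goes back to Kozlov [10] and Ziglin [18]; see also Yagasaki [17].

Section 1 describes the scaling and the known integrals, and Section 2 the obstruction. Sections 3, 4 and 5 contain the three theorems.

## 1. Coadjoint orbits and the known integrals

From now on $M,h\in\mathbb C^3$, and the dot product is bilinear. An *orbit* $\mathcal O$ is the set of points where $K_2$ and $K_3$ take given complex values and have independent differentials. It is a connected four-dimensional coadjoint orbit of the complexified group. We call (i) *integrable on* $\mathcal O$ if it has two functionally independent integrals meromorphic on $\mathcal O$.

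For nonzero complex $\varepsilon,\rho$, the substitution $(M,h,t)\mapsto(\varepsilon M,\rho h,t/\varepsilon)$ changes the parameters by

$$(a,k,K_2,K_3)\mapsto(\varepsilon^2a/\rho,\ \rho^2k/\varepsilon^2,\ \rho^2K_2,\ \rho\varepsilon K_3). \tag{1.1}$$

Let $N=\{h\ne0,\ h\cdot h=h\cdot M=0\}$, always taken with $k=0$. Setting $\rho=\varepsilon^2$ and letting $\varepsilon\to0$ gives the following principle.

*If a property that is invariant under scaling holds on $N$ and survives small changes of $k,K_2,K_3$, then it holds on every orbit, for every $k$.*

On $N$ the vector $M\times h$ is parallel to $h$. It therefore defines a holomorphic function $G$, and

$$M\times h=iGh,\qquad G^2=M\cdot M,\qquad \dot G=i\,a\cdot h. \tag{1.2}$$

We shall write $v_\pm=v_1\pm iv_2$, $L=M_3$ and $\sigma=\frac12(M_1^2+M_2^2)$. Recall that $(u\times v)_\pm=\pm i(u_3v_\pm-u_\pm v_3)$ and $(u\times v)_3=\frac i2(u_+v_--u_-v_+)$.

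The integrals in the listed cases are these.

- In case (1) we have $M\cdot M$, or $M_1$ and $M_2$ if $J$ is scalar. In case (2) we have $M_3$.
- In case (3), normalized to $J=\mathrm{diag}(1,1,2)$ and $a=e_1$, we have $K=z_+z_-$ with $z_\pm=\frac12M_\pm^2-h_\pm+\frac k2$.
- In case (4), normalized to $J=\mathrm{diag}(0,0,1)$ and $a=(1,0,\alpha)$, we have $h_3$ if $k=0$, and $(h_1-k)^2+h_2^2$ if $\alpha=0$.
- For $J=\mathrm{diag}(1,1,4)$ and $a_3=0$, differentiation gives

$$F=2\sigma M_3-h_3\,(a\cdot M),\qquad \dot F=(M\times a)_3\,(K_3-k\,a\cdot M). \tag{1.3}$$

This identity also holds for complex $a_1,a_2$, and it accounts for case (5).

In each case we obtain, with $H$, two integrals that are independent on $N$. (In cases (3) and (5), let $h\to0$.) By scaling they are independent on every orbit concerned.

If none of (1)–(4) holds, then a rotation, a real change of the time scale and a real scaling (1.1) lead to one of the following forms:

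(A) $J_1<J_2<J_3$ and $a\ne0$;

(B) $J=\mathrm{diag}(1,1,\beta)$ and $a=(1,0,\alpha)$, with $\beta\neq1$ and $(\alpha,\beta)\ne(0,2)$;

(C) $J=\mathrm{diag}(0,0,1)$ and $a=(1,0,\alpha)$, with $k\alpha\ne0$.

## 2. Return maps in complex time

Let $\Sigma$ be a connected complex surface that lies in an energy level of $\mathcal O$ and is transversal to the flow. Following solutions along paths in complex time from $\Sigma$ back to $\Sigma$ gives local biholomorphisms of $\Sigma$, which we call *return maps*. They depend continuously on the energy and the parameters, and they preserve the restriction of every integral.

Let $f$ have a saddle fixed point, with one multiplier inside the unit circle and one outside. Let $W^s$ and $W^u$ be its local stable and unstable curves. We call $(f,g)$ a *crossing* if $g$ maps a piece of $W^u$ onto a curve that meets $W^s$ transversally and is not contained in $W^u$. Crossings survive small perturbations of $f$ and $g$.

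LEMMA 1. (a) *A meromorphic function invariant under both maps of a crossing is constant.*

(b) *Two maps with a common fixed point, whose derivatives there are noncommuting unipotent matrices, generate a crossing.*

*Proof.* (a) The restriction of the function to $W^u$ is invariant under an expanding map. It is therefore a constant $c\in\mathbb C\cup\{\infty\}$. So the function equals $c$ on $g(W^u)$ and on its images under the iterates of $f$. By the inclination lemma, these images contain graphs over $W^u$ that converge to $W^u$ and differ from it. On all but countably many vertical discs the value $c$ is then taken on a nondiscrete set. Hence the function is constant.

(b) Call the derivatives $U$ and $V$. The trace of $U^nV$ is a nonconstant affine function of $n$, so $U^nV$ is a saddle for large $n$. Its unstable line $\ell$ is moved by one of the two matrices, say $U$. The lines $\ell$, $U\ell$, $U^2\ell$ are then distinct, and one of the last two differs from the stable line. ∎

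A crossing of return maps persists on nearby energy levels. By Lemma 1, every meromorphic integral is then dependent on $H$. Thus *a crossing excludes integrability on $\mathcal O$, and a crossing on $N$ excludes it on every orbit.*

The next lemma produces crossings in perturbations of integrable systems.

LEMMA 2. *Suppose that as $\delta\downarrow0$*

$$f(u,I)=\big(f_0(u,I)+O(\delta^2),\ I+\delta^2b(u,I)+o(\delta^2)\big),$$
$$g(u,I)=\big(u+O(\delta^2),\ I+\delta^2r(u,I)+o(\delta^2)\big),$$

*uniformly for $u$ in compact subsets of $D$ and $I$ near $I_0$, all maps being holomorphic. Assume one of the following.*

(a) *$D=\mathbb C^*$, $f_0=\lambda(I)u$, $b=b(I)u^m$ and $r=r(I)u^m$ with $m\in\mathbb Z$. The number $\lambda(I_0)$ is a root of unity, $\lambda(I_0)^m\ne1$, $\lambda'(I_0)\ne0$ and $r(I_0)\ne0$.*

(b) *$D=\mathbb C$ and $f_0=u+\omega(I)$ with $\omega(I_0)=0$. Moreover $b(u,I_0)=b_0+b_1u$ with $\omega'(I_0)b_1>0$, and $r(u,I_0)$ is a nonzero constant.*

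*Then $f$ and $g$ generate a crossing for all small $\delta>0$.*

*Proof.* Put $I=I_0+\delta P$. In case (a), replace $f$ by $f^n$, where $\lambda(I_0)^n=1$. This cancels $b$ to leading order, because $\sum_{j<n}\lambda(I_0)^{mj}=0$. In the coordinates $(u,P)$ we now have $f=\mathrm{id}+\delta X+o(\delta)$ and $g=\mathrm{id}+\delta Y+o(\delta)$, where

$$\text{(a)}\quad X=\tau Pu\,\partial_u,\qquad Y=r_0u^m\partial_P;$$
$$\text{(b)}\quad X=\tau P\,\partial_u+(b_0+b_1u)\partial_P,\qquad Y=r_0\partial_P,$$

and $\tau r_0\ne0$. By the convergence of Euler's method, the iterates $f^{[s/\delta]}$ and $g^{[s/\delta]}$ tend locally uniformly to the flows of $X$ and $Y$ at real time $s$. It is therefore enough to find a crossing generated by these flows.

In case (b), $X$ is a linear saddle, since $\tau b_1>0$. Neither of its invariant lines is parallel to $Y$. A small translation along $Y$ gives the crossing.

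In case (a), let $\varphi(u,P)=(ue^{\tau P},P)$ and $\psi(u,P)=(u,P+r_0u^m)$ be the time-one maps. The map $w=\psi^{-1}\varphi\psi$ sends $(u,0)$ to a point with $P=z(1-e^{m\tau z})$, where $z=r_0u^m$. This has a simple zero at $z=2\pi i/(m\tau)$. Hence the curve $\{P=0\}$ meets its image under $w$ transversally. The maps $\varphi$ and $w\varphi w^{-1}$ fix these two curves pointwise, with nontrivial unipotent derivatives. Lemma 1(b) applies at the point of intersection. ∎

## 3. Integrability on a single orbit

THEOREM 1. *Let $J$, $a$, $k$ be real, and let $\mathcal O$ be any orbit. System* (i) *is integrable on $\mathcal O$ if and only if one of* (1)–(5) *holds.*

*Proof.* Sufficiency was shown in Section 1. We must find a crossing in each of (A), (B), (C), case (5) excepted.

*1. The asymmetric case* (A). We work on $N$, where (1.1) allows us to replace $a$ by $\delta^2a$. For $\delta=0$ the vector $M$ solves Euler's equations, and $h$ solves the linear equation $\dot h=h\times JM$.

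Fix a real energy $E\ne0$ and a family of real periodic solutions of Euler's equations with $M\cdot M=G^2$. Choose initial points $M^0(G)$ and vectors $h^0(G)\ne0$ satisfying (1.2), both holomorphic in $G$. The points $(M^0(G),uh^0(G))$, $u\in\mathbb C^*$, form a transversal $\Sigma$. For small $\delta$ we take a nearby transversal, with coordinates $u$ and $I=G$.

Let $f$ be the return map along the real period $T$. For $\delta=0$ it multiplies $u$ by $\lambda=e^{\pm i\Delta}$, where $\Delta$ is the angle through which the body has turned about $M$. Montgomery's formula [13] states that $\Delta=2ET/G-\Omega$ modulo $2\pi$, where $\Omega$ is the signed solid angle enclosed by the curve $M(t)$.

Put $e=E/G^2$. Then $\Theta(e)=GT$ is the period on the unit sphere, $\Omega'(e)=\pm\Theta$, and $\Delta=2e\Theta-\Omega$. If $\Delta$ were constant, $\Theta$ would be a multiple of a power of $|e|$. This is impossible if we take $e$ in an interval ending at $J_2/2$, where $\Theta$ has a logarithmic singularity. So there is a real $G_0$ at which $\lambda$ is a root of unity other than $1$ and $\lambda'\ne0$.

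Up to the order of the axes, $M=(A_1\mathrm{cn},A_2\mathrm{sn},A_3\mathrm{dn})$ with all $A_j\ne0$. Its residues at the four poles differ by changes of two signs, so they span $\mathbb C^3$. Choose a pole whose residue $M_*$ satisfies $a\cdot M_*\ne0$, and let $t$ be measured from it.

For $\delta=0$, (1.2) confines $h$ to a line that depends holomorphically on $t$. Since $JM$ has a simple pole, $h=t^s(h_*+O(t))$ with $h_*\ne0$. The leading terms of (1.2) show that $h_*$ is parallel to $M_*$. Comparing $sh_*=h_*\times JM_*$ with $-M_*=M_*\times JM_*$ gives $s=-1$. Thus $h$ is meromorphic, and $a\cdot h$ has a nonzero residue.

Let $g$ be the return map along a loop around this pole. It is the identity for $\delta=0$. Since $\dot G=i\delta^2a\cdot h$, the maps $f$ and $g$ satisfy Lemma 2(a) with $m=1$.

*2. The symmetric case* (B): *the first pendulum.* With $s=\tanh t$, there is a solution in $N$ given by

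$$M=(0,-2is,0),\qquad h=-\frac{2(1-s^2)}{1+i\alpha}\,(1,0,i).$$

Let $x,y,z$ be the variations of $M_1,M_3,h_2$ along it. They satisfy $\dot y=-z$ and $\dot z=h_3x-\beta h_1y$. The variation $\kappa=h_1x+h_3y+M_2z$ of $K_3$ is constant. Eliminating $x$ and $z$, we get

$$(1-s^2)\frac{d^2y}{ds^2}+\nu y=\frac{-i\kappa}{1-s^2},\qquad \nu=\frac{2(\beta-1)}{1+i\alpha}\ne0. \tag{3.1}$$

The derivatives of the return maps in $N$ are the monodromy matrices of (3.1) with $\kappa=0$.

The exponents at $s=\pm1$ are $0$ and $1$, so the local monodromies there are unipotent. They are nontrivial. Otherwise all solutions would be holomorphic at that point, and (3.1) would force them all to vanish there, whereas the Wronskian is constant.

At infinity $y\sim s^n$ with $n(n-1)=\nu$. If the two unipotent matrices commute, their product is unipotent and $n$ is an integer. So Lemma 1(b) gives a crossing unless $\nu=n(n-1)$ with $n\in\mathbb Z$. This leaves only

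$$\alpha=0,\qquad \beta=1+\tfrac12n(n-1)\in\{4,7,11,\dots\}. \tag{3.2}$$

*3. The exceptional values* (3.2). We combine (1.1) with a complex rotation about $e_3$, so that $a_-=1$ and $a_+=\varepsilon^4/\rho^2$. The unperturbed system will be the one on $N$ with $a_+=0$. For it, $a\cdot h=h_+/2$ and $\dot L=\dot G=ih_+/2$, so $I=L-G$ is constant. By (1.2),

$$M_+h_3=Ih_+,\qquad \dot h_+=i(I-\beta L)h_+,\qquad \dot h_3=i(I-L)h_3 .$$

Fix $E>0$, and put $w^2=2\beta E-(\beta-1)I^2$ and $\theta=(\beta-1)I/(\beta w)$. The solutions of energy $E$ are

$$\beta L=I+ws,\qquad \beta h_+=w^2(1-s^2),\qquad \dot s=\tfrac{iw}2(1-s^2),$$
$$h_3=u\,(1+s)^{1/\beta+\theta}(1-s)^{1/\beta-\theta}. \tag{3.3}$$

Take $\Sigma=\{s=0\}$, with coordinates $(u,I)$. Choose a small real $I_0\ne0$ at which $\theta$ is rational.

Let $f$ correspond to a loop around $s=-1$. Its multiplier $\lambda=e^{2\pi i(1/\beta+\theta)}$ is a root of unity at $I_0$, and $\lambda'(I_0)\ne0$. Let $g$ correspond to the Pochhammer contour, the commutator of the loops around $s=-1$ and $s=1$. For the unperturbed system, $g$ is the identity. Along this contour

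$$\oint(1+s)^{p-1}(1-s)^{q-1}ds=c\,(1-e^{2\pi ip})(1-e^{2\pi iq})\frac{\Gamma(p)\Gamma(q)}{\Gamma(p+q)},\qquad c\ne0. \tag{3.4}$$

The integral is nonzero if $p,q\notin\mathbb Z$ and $p+q\notin\{0,-1,-2,\dots\}$.

If $\beta\ge7$, we stay on $N$ and take $a_+=\delta^2$. Then $\dot I=-i\delta^2h_-=i\delta^2h_3^2/h_+$.

If $\beta=4$, we use the function $F$ of (1.3) as a coordinate in place of $I$. For the unperturbed system $F=\frac12I^3-EI$, so this is legitimate near $I_0$. There are two possibilities.

- If $k\ne0$, take $\varepsilon=\delta^2$ and $\rho=\delta^3$. The parameters $(a_+,k,K_2,K_3)$ become $(\delta^2,\delta^2k,\delta^6K_2,\delta^5K_3)$, and $\dot F=-\frac i4\delta^2kM_+^2+o(\delta^2)$.
- If $k=0$ and $K_3\ne0$, take $\varepsilon=\rho=\delta$. The parameters become $\delta^2(1,0,K_2,K_3)$, and $\dot F=\frac i2\delta^2K_3M_++o(\delta^2)$.

In all three cases the parameters are $O(\delta^2)$. By (3.3), the leading term of $\dot I\,dt$ or $\dot F\,dt$ is a nonzero multiple of $\delta^2u^m(1+s)^{p-1}(1-s)^{q-1}ds$, with the following values.

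| case | $m$ | $p$ | $p+q$ |
|---|---|---|---|
| $\beta\ge7$ | $2$ | $2/\beta-1+2\theta$ | $4/\beta-2$ |
| $\beta=4,\ k\ne0$ | $-2$ | $3/2-2\theta$ | $3$ |
| $\beta=4,\ k=0,\ K_3\ne0$ | $-1$ | $3/4-\theta$ | $3/2$ |

For small $\theta$ the integral (3.4) is nonzero in each row, and $\lambda^m=e^{2\pi ip}\ne1$. Lemma 2(a) gives a crossing. The only case left is (5).

*4. The degenerate case* (C). This system is integrable when $k=0$, so the perturbation in $k$ is essential. Take $\rho=\varepsilon^2$ and $\varepsilon=\delta e^{i\phi}$. Then $k$ becomes $\delta^2k_0$ with $k_0=e^{2i\phi}k$, while $K_2$ and $K_3$ become $O(\delta^3)$. Put $I=h_3$, so that

$$\dot I=-\delta^2k_0M_2 .$$

On $N$, at energy $1$, we have $\dot L=-h_2$, $\dot h_1=Lh_2$ and $L^2=2(1-\alpha I-h_1)$. Hence

$$\dot h_1^2=2(h_1-1+\alpha I)(h_1^2+I^2),\qquad \dot G=i(h_1+\alpha I).$$

Thus $h_1=2\wp+\text{const}$, and $G$ is meromorphic with simple poles. The functions $L$ and $h_2$ are elliptic, and twice any period of $h_1$ is a period of both. The first component of (1.2) reads $IM_2=Lh_2+iGh_1$, that is,

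$$M_2=\frac1{2I}\frac d{dt}(G^2-L^2)-i\alpha G. \tag{3.5}$$

We form $\Sigma$ by fixing an initial point $(L,h_1,h_2)$ that depends holomorphically on $I$. The coordinates are $u=G$ and $I$. Along a period of $h_1$, the coordinate $u$ increases by $i\int(h_1+\alpha I)\,dt$.

Let $T_1$ be the period of the cycle around the branch points $\pm iI$, and $T_2$ that of the cycle around $iI$ and $1-\alpha I$. Let $\omega_1,\omega_2$ be the corresponding increments of $u$. As $I\to0$ in a sector, $T_1$ has a nonzero limit, $T_2=O(\log|I|)$, and the integral of $h_1\,dt$ over the first cycle is $O(I^2)$. Therefore

$$\omega_1=\gamma_1I+O(I^2),\qquad \omega_2\to\gamma_2=\pm2i\int_0^1\frac{dx}{\sqrt{2(x-1)}},$$

and $\gamma_1\gamma_2\ne0$ because $\alpha\neq0$. At $I=z/n$, the function $n\omega_1-\omega_2$ tends to $\gamma_1z-\gamma_2$ as $n\to\infty$. By Hurwitz's theorem it has a simple zero $I_0$ for a large integer $n$.

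Let $f$ be the return map along $T=2(nT_1-T_2)\ne0$, so that $\omega=2(n\omega_1-\omega_2)$. Let $g$ be the return map around a pole. At $I_0$, both $G$ and $L$ return to their initial values along either path. So (3.5) gives

$$b(u,I_0)=i\alpha k_0\int_0^TG\,dt=b_0+i\alpha k_0Tu,\qquad r(u,I_0)=-2\pi\alpha k_0\operatorname{Res}G\ne0 .$$

The residue does not depend on $u$. Choose $\phi$ so that $i\alpha k_0T\omega'(I_0)>0$. Lemma 2(b) gives a crossing, and the theorem is proved. ∎

*Remark.* On $N$ with $a_3=0$, the symmetric top is a Toda system with two exponentials. Connections between tops and Toda lattices appear in [2]. The condition for (3.4) to vanish in the first row of the table is the Cartan-integer condition of [1]. It holds for $\beta=2$ and $\beta=4$.

## 4. Real-analytic integrals

THEOREM 2. *Suppose that $k=0$, or that the middle eigenvalue of $J$ is nonzero. If none of* (1)–(4) *holds, then every real-analytic integral $\Phi$ of* (i) *on $\mathbb R^6$ is functionally dependent on $H,K_2,K_3$.*

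*Proof.* If $k=0$, the system is homogeneous when $M$ has weight $1$ and $h$ has weight $2$. Each homogeneous part of the Taylor series of $\Phi$ is then an integral. By Theorem 1 each is dependent on $H,K_2,K_3$, and hence so is $\Phi$. It remains to treat (A) with $J_2\ne0$, and (B).

*1. Case* (A). We follow the separatrix method of [18]. First take $k=0$, $K_2=1$, $K_3=0$ and $H=J_2/2$, and replace $a$ by $\eta a$.

For $\eta=0$ there are two hyperbolic periodic orbits, with $M=\pm e_2$. The separatrices joining them lie in two planes, each spanned by $e_2$ and a unit vector $e\perp e_2$ with $e\cdot Je=J_2$. Choose a plane that is not orthogonal to $a$. Put $n=e_2\times e$, so that $(J-J_2)e=\chi n$ with $\chi\ne0$. The connecting solutions are

$$M=e_2\tanh\chi t+e\operatorname{sech}\chi t,\qquad h=\cos(J_2t+\phi)\,M\times n+\sin(J_2t+\phi)\,n .$$

The unperturbed integral $\frac12M\cdot(J-J_2)M$ vanishes on the separatrices, and to second order on the periodic orbits. Its time derivative is $\eta\,(J-J_2)M\cdot(h\times a)$. The Melnikov function is therefore

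$$\chi\int_{-\infty}^\infty(a\cdot M)\operatorname{sech}(\chi t)\cos(J_2t+\phi)\,dt=C_1(a\cdot e)\cos\phi+C_2a_2\sin\phi .$$

With $\xi=J_2/\chi\ne0$, we have $C_1=\pm\pi\xi/\sinh(\pi\xi/2)$ and $C_2=\pm\pi\xi/\cosh(\pi\xi/2)$. The function has simple zeros. For a fixed small $\eta$ there is therefore a transversal heteroclinic orbit, and it survives small changes of $k,K_2,K_3,H$. The real scaling $\rho=\varepsilon^2/\eta$, with $\varepsilon$ small, brings any $k$ into this range.

On each of these levels, $\Phi$ is constant on the unstable manifold of the first periodic orbit. The argument of Lemma 1(a) shows that it is constant near the second. This holds for an open set of levels, so $\Phi$ is dependent on $H,K_2,K_3$.

*2. Case* (B). We use Ziglin's lemma [19]: *if a holomorphic system has $r$ independent meromorphic integrals in a connected neighbourhood of a connected open piece of a phase curve, then the monodromy group of the normal variational equation along that piece has $r$ independent rational invariants.* The idea of applying it near a real separatrix comes from [20].

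Let $e\perp a$ be a principal axis with eigenvalue $j>0$. The space $\Pi=\{M=\mu e,\ h\cdot e=0\}$ is invariant, and on it $\tilde h=h-ka/j$ rotates about $e$. The phase curves in $\Pi$ are those of a pendulum:

$$\tilde h\cdot\tilde h=R,\qquad \tfrac12j\mu^2+a\cdot\tilde h=\tilde E .$$

Here $(R,\tilde E)$ is an invertible affine function of $(K_2,H)$. These curves form a locally trivial family of twice-punctured tori over the connected set $\mathcal P=\{R\ne0,\ \tilde E^2\ne R|a|^2\}\subset\mathbb C^2$.

Within a level of $H$ and $K_2$, the normal variational equation is three-dimensional and has the linear integral $\kappa=dK_3$. Its monodromy group therefore acts by affine maps on the plane $\kappa=1$.

Suppose that $\Phi$ is independent of $H,K_2,K_3$. It extends holomorphically to a neighbourhood $U$ of $\mathbb R^6$. Take $R$ real and near $1$, and $\tilde E$ slightly below $\sqrt R\,|a|$. As a double cover of the complex cylinder of the pendulum angle, the curve has only real branch points. Its part over a thin strip about the real angles thus carries the whole fundamental group, and this part lies in $U$.

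For almost all such real $(R,\tilde E)$, the functions $\Phi$ and $K_3$ are independent on the level of $H$ and $K_2$. By Ziglin's lemma, the monodromy group then has a nonconstant rational invariant on the plane $\kappa=1$.

An invariant of degree at most $d$ exists exactly when the group acts by scalars on some two-dimensional space of polynomials of degree at most $d$. Since the Grassmannian is projective, this is a closed algebraic condition on the generators. It defines an analytic subset of $\mathcal P$. For some $d$ this subset contains a real set of positive measure, so it is all of $\mathcal P$.

Now take $(R,\tilde E)=(1,E/\varepsilon^2)$ with $E\neq 0$, scale with $\rho=\varepsilon^2$, and let $\varepsilon\to0$. Every loop on a limiting curve in $N\cap\Pi$ is a limit of loops on these curves. So the monodromy group of the limiting curve also has a nonconstant invariant on $\kappa=1$. We show that it has none, for a suitable $e$.

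Outside (3.2), take $e=e_2$. The linear parts of the monodromy of (3.1) include two noncommuting unipotents. The proof of Lemma 1, with lines as the invariant curves, excludes an invariant.

For the values (3.2), it suffices to find two monodromy maps

$$(X,Y)\mapsto(X+c_l,\ Y+b_lX+d_l),\qquad l=1,2,\qquad b_1c_2\ne b_2c_1 .$$

Indeed, their commutator is a nontrivial translation in $Y$. A rational invariant is then independent of $Y$ and periodic in $X$, hence constant.

For $\beta=4$, take $e=e_2$ again. Then $\nu=6$, and $y_0=s(1-s^2)$ solves the homogeneous equation (3.1). With $Y=y/y_0$ and $X=y_0^2\,dY/ds$,

$$\frac{dX}{ds}=\frac{-i\kappa s}{1-s^2},\qquad \frac{dY}{ds}=\frac X{y_0^2}.$$

The residues of $s/(1-s^2)$ at $s=\pm1$ are both $-\frac12$, while those of $y_0^{-2}$ are $\mp\frac34$. The loops around $\pm1$ therefore give $c_1=c_2\ne0$ and $b_1=-b_2\ne0$.

For $\beta\ge7$, take $e=e_3$. The limiting curve is $h_-=0$, $\beta L=ws$, $\beta h_+=w^2(1-s^2)$, with $s$ as in (3.3). The variations, denoted by the same letters as the variables, satisfy

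$$\dot h_3=i\kappa-iLh_3,\qquad \dot M_+=i(1-\beta)LM_++ih_3 .$$

Writing $h_3=h_+^{1/\beta}X$ and $M_+=h_+^{1-1/\beta}Y$, we get

$$\dot X=i\kappa h_+^{-1/\beta},\qquad \dot Y=ih_+^{2/\beta-1}X .$$

By (3.4), the Pochhammer contour gives a map of the required form with $b_1c_1\ne0$. The loop around $s=1$ gives a triangular map with diagonal $(\zeta,\zeta^{-1})$, where $\zeta=e^{2\pi i/\beta}$. Conjugating by it gives a second map, with $c_2=\zeta c_1$ and $b_2=\zeta^{-2}b_1$. Since $\zeta^3\ne1$, we have $b_1c_2\ne b_2c_1$. ∎

Griffiths' functional is case (B) with $\alpha=\beta=0$. In every space form, it has no additional real-analytic integral, and no additional meromorphic integral on any orbit.

## 5. Meromorphic solutions

We call a solution *meromorphic* if it extends meromorphically to all of $\mathbb C$. The following lemma is a form of the Levi–Rothstein extension theorem (see [15]). It replaces all assumptions on the orders of poles.

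LEMMA 3. *Consider a polynomial differential system, with initial points ranging over a connected complex submanifold. If the solution is meromorphic for a set of initial points of positive measure, then it is meromorphic for all of them.*

*Proof.* Let $\sum c_n(z)t^n$ be one coordinate of the solution starting at $z$. Let $R_j(z)$ be the radius of the largest disc about $0$ in which it is meromorphic with at most $j$ poles. Hadamard's theorem [3] states that

$$v_p(z):=\limsup_{n\to\infty}\frac1{np}\log\big|\det(c_{n+i+j}(z))_{0\le i,j<p}\big|=-\frac1p\sum_{j<p}\log R_j(z).$$

So $v_p$ decreases with $p$, and it tends to $-\infty$ exactly when the coordinate is meromorphic.

The $c_n$ are holomorphic, and locally $|c_n|\le C^{n+1}$. Hence the upper regularization $v_p^*$ is plurisubharmonic or identically $-\infty$, and it equals $v_p$ almost everywhere. The decreasing limit of the $v_p^*$ is again plurisubharmonic or identically $-\infty$. By hypothesis it equals $-\infty$ on a set of positive measure, and therefore everywhere. Finally, $v_p\le v_p^*$. ∎

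THEOREM 3. *In cases* (1)–(4) *every solution of* (i) *is meromorphic. In every other case, and on every orbit, the initial points of meromorphic solutions form a set of measure zero.*

*Proof.* Suppose that none of (1)–(4) holds. By Lemma 3 we need one solution on each orbit that does not return to its initial point along some closed path in the $t$-plane. This property survives perturbation, and Section 3 provides such solutions.

- In (A), $G$ changes along the loop that defines $g$.
- In (B) outside (3.2), the monodromy of (3.1) around a pole of $\tanh t$ is nontrivial. So the flow along that loop is not the identity on $N$.
- For the values (3.2), the function $h_3$ in (3.3) behaves like $s^{2/\beta}$ at a pole of $s$, and so it branches. The branching persists on $N$ for small $a_+\ne0$.
- In (C), $h_3$ changes along the loop that defines $g$.

In the first three cases we pass from $N$ to every orbit by scaling. In the last we were already working on the given orbit.

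For cases (1)–(4), Lemma 3 allows us to consider only generic initial points in $\mathbb C^6$.

*Cases* (1) *and* (2). In case (1) the constant $k$ is absent. In case (2) with $J_1\ne0$, it is removed by replacing $h$ with $h-ka/J_1$. We obtain the tops of Euler and Lagrange, whose classical solutions in theta functions and exponentials are meromorphic [16, Ch. VI]. In case (2) with $J_1=0$, the coordinate $M_3$ is constant and the remaining equations are linear with constant coefficients.

*Case* (3). We use the reduction to Neumann's system due to Haine and Horozov [4]; for $k\neq0$ compare [8]. Normalize as in Section 1, and put $\mathcal Df=\ddot f-2\dot f\dot M_2/M_2+\sigma f$. Direct differentiation gives

$$\mathcal D1=\sigma,\qquad \mathcal DM_1=HM_1-K_3,\qquad \mathcal D\sigma=C+K_3M_1,$$

where $C=K-K_2+kH-k^2/4$. The vector $v=(v_0,v_1,v_2)=(1,M_1,\sigma)/M_2$ lies on the quadric $2v_0v_2-v_1^2=1$. For a scalar function $\Lambda(t)$ it satisfies

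$$\ddot v=\Lambda v+Av,\qquad A=\begin{pmatrix}0&0&1\\-K_3&H&0\\C&K_3&0\end{pmatrix}.$$

The matrix $A$ is self-adjoint for the form defining the quadric. Its characteristic polynomial $(x^2-C)(x-H)+K_3^2$ has distinct roots for generic initial points.

This is Neumann's system on the complex sphere. Its generic solutions are quotients of theta functions [14], so all of its solutions are meromorphic by Lemma 3. Hence $M_1$ and $M_2$ are meromorphic, and so are

$$M_3=\dot M_1/M_2,\qquad h_2=-\dot M_3,\qquad h_3=\dot M_2+M_1M_3,\qquad h_1=H-\sigma-M_3^2 .$$

*Case* (4). Normalize as in Section 1, so that $k\alpha=0$, and put $w_\pm=h_\pm-k$. Then

$$\dot w_\pm=\mp iLw_\pm,\qquad \dot L=\tfrac i2(w_+-w_-).$$

Both $w_+w_-$ and $L^2+w_++w_-$ are constant. It follows that each of $w_\pm$ is a translate of $4\wp+\text{const}$, and that $L$ has simple poles at their poles.

The equations for $M_\pm$ and $h_3$ are linear, so only these poles need attention. By symmetry, let $t=0$ be a pole of $w_+$, and put $x=M_+/w_+$. Then

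$$\dot x=ih_3/w_+-i\alpha,\qquad \dot h_3=\tfrac{ik}2(M_+-M_-),\qquad M_-=\frac{2K_3-h_-M_+-2Lh_3}{h_+}.$$

Since $w_+$ is even with a double pole,

$$\dot x=O(t^2)h_3-i\alpha,\qquad \dot h_3=\big(ct^{-2}+O(1)\big)x+O(t)h_3+O(t^2),$$

where $c$ is a multiple of $k$, so that $c\alpha=0$. In the variables $x$ and $y=h_3+cx/t$, this linear system has coefficients holomorphic at $t=0$. Thus $x$ and $y$ are holomorphic there, and $M_\pm$ and $h_3$ are meromorphic. ∎

*Remark.* In case (4) the value $x(0)$ is arbitrary, so $M_+=w_+x$ generically has a double pole. The assumption of simple poles in [5] excludes these solutions.

Theorems 1 and 3 together show that, for all real $J$, $a$ and $k$, the solutions of (i) are meromorphic exactly when the system is integrable on every orbit.
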